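\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exponentially Enhanced Cooperativity and Steady-State Entanglement
despite Intrinsic Cavity Loss, without a Squeezed Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how parametric amplification can exponentially enhance the
atom-cavity coupling and cooperativity when all cavity losses are
intrinsic and no squeezed light is injected. The atoms sit between two
traveling-wave amplifiers in a ring that is resonant for the signal and
antiresonant for the idler. With suitably unequal gains, the amplified
vacuum noise cancels exactly at the atomic frequency. The atoms then see a
zero-temperature cavity whose round-trip loss is reduced from $T$ to
$T/\cosh^2r$, for any $T<1$ and any squeezing parameter $r$. No linear
network with the same gain between the loss and the atoms does better, and
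uniform squeezing of a cavity mode needs at least $\sinh^2r$ thermal
photons to match it. Absorption in the amplifiers leaves a thermal
occupation that vanishes as their gain per unit length grows. In the limit
of a short round trip, two atoms relax to a singlet with infidelity
$O(e^{-2r}/C)$, where $C$ is the cooperativity of the unpumped ring. This
scaling previously required squeezed vacuum in every cavity loss channel.
\end{abstract}
\maketitle

The performance of a cavity-QED device is largely set by its cooperativity
$C=g^2/(\kappa\gamma)$, which compares the atom-cavity coupling $g$ with
the cavity and atomic decay rates $\kappa$ and $\gamma$. Qin \emph{et
al.}~\cite{qin} and Leroux \emph{et al.}~\cite{leroux} showed that squeezing
the cavity mode raises $g$ to $g\cosh r$, and couplings have since been
amplified in trapped ions and superconducting
circuits~\cite{burd,villiers,review}. The cooperativity benefits only if the
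amplified noise is canceled by squeezed vacuum injected through the loss
channels. However, absorption and scattering offer no port for injection.
An intrinsic loss rate $\kappa_i$ leaves $(\kappa_i/\kappa)\sinh^2r$
thermal photons in the squeezed mode, and L\^e \emph{et al.}~\cite{le} found
that this washes out the enhancement unless the cavity is strongly
overcoupled. The internal cooperativity $g^2/(\kappa_i\gamma)$~\cite{goto}
has thus remained the ceiling. Here, we exceed it exponentially, using only
vacuum inputs, by letting the squeezing vary along the resonator.

The same obstacle limits entanglement preparation. Unitary protocols
typically have an infidelity $\delta\propto1/\sqrt C$~\cite{sorensen}.
Dissipative protocols reach $\delta\propto1/C$~\cite{kastoryano,reiter}, and
their recent waveguide versions are also limited by the
cooperativity~\cite{alba}. Heralded protocols can do much better, at the
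cost of measurement and postselection~\cite{ramette}. Reference~\cite{qin}
obtained an unconditional steady state with $\delta\propto e^{-2r}/C$,
assuming $\kappa_i=0$. In this Letter, we remove both that assumption and
the squeezed reservoir, and we retain the scaling.

\emph{Basic idea.}---Consider a unidirectional ring with round-trip time
$\tau$, which guides a signal field $a$ and an idler field $b$. Two
$\Lambda$ atoms sit side by side at one point and couple to the signal
only. Each round trip is the sequence
\begin{equation}\label{ring}
\text{atoms}\to S(-r')\to\mu Z\to S(r)\to\text{atoms},
\end{equation}
where the matrices
\begin{equation}
S(q)=\begin{pmatrix}\cosh q&\sinh q\\ \sinh q&\cosh q\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\end{equation}
act on $(a,b^\dagger)^{\rm T}$. The elements $S(-r')$ and $S(r)$ are
$\chi^{(2)}$ amplifiers with opposite pump phases. The passive section
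between them holds the mirrors and other lossy components, and it shifts
the idler phase by $\pi$. The round-trip power loss is $T=1-\mu^2$, with
$0<T<1$. We take the two fields to have equal attenuation and group
velocity, and the amplifiers to be broadband and undepleted.

The vacuum that enters through the loss is squeezed by $S(r)$ before it
reaches the atoms, so it replaces the injected reservoir. This light could
excite an atom while leaving an idler photon behind. The idler
antiresonance suppresses that process, and a suitable difference between
$r$ and $r'$ removes it entirely.

Enclosing an interaction between a squeezer and an antisqueezer goes back
to the SU(1,1) interferometer~\cite{yurke}. It has been proposed for Kerr
gates~\cite{bartkowiak} and for transducers, where unequal gains null the
single-pass noise~\cite{shi}. The closest work is bidirectional internal
squeezing for gravitational-wave detectors~\cite{vermeulen,suzuki}, in which
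canceling gains inside a cavity act like a higher optical power. Gain has
also been used to amplify emitter interactions in open
waveguides~\cite{karnieli,wang}, and for $\mu\to0$ our loop resembles
gain-tuned optical teleportation~\cite{ralph}. What we add is an exactly
cold environment for atoms in a lossy resonator, a proof that its
cooperativity is optimal, and the resulting entangled steady state.

\emph{Enhanced light-matter interaction and cooperativity.}---Each atom has
ground states $|g\rangle$, $|f\rangle$ and an excited state $|e\rangle$.
With the drives of Refs.~\cite{kastoryano,qin}, the atomic and coupling
Hamiltonians are ($\hbar=1$)
\begin{align}
H_{\rm A}={}&\sum_{k=1,2}\Big[\Delta|f\rangle_k\langle f|
+\frac{\Omega_{\rm MW}}{2}\big(|f\rangle_k\langle g|+{\rm H.c.}\big)\nonumber\\
&\qquad+(-1)^{k-1}\frac{\Omega}{2}\big(|e\rangle_k\langle g|+{\rm H.c.}\big)\Big],\\
H_{\rm AC}={}&\sqrt\Gamma\,\big(J^\dagger a+{\rm H.c.}\big),\qquad
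J=\sum_k|f\rangle_k\langle e|.
\end{align}
Here, $\Gamma$ is the single-pass emission rate into the signal.
Independently, $|e\rangle$ decays to $|g\rangle$ and $|f\rangle$ at rates
$\gamma_g>0$ and $\gamma_f$, with $\gamma=\gamma_g+\gamma_f$. We write
$\mathcal L_{\rm A}$ for the Liouvillian of $H_{\rm A}$ and these decays.

The round-trip matrix is $\mu S(r+r')Z$, and its square is $\mu^2$ times
the identity. The ring is therefore below threshold at every gain, and its
noise can be found exactly (see the Supplemental Material for all
derivations). We choose
\begin{equation}\label{match}
\sinh r=\mu\sinh r'.
\end{equation}
The resonant emission and absorption rates of an atom then equal
$(n+1)\Gamma F$ and $n\Gamma F$, with the Purcell factor
\begin{equation}\label{purcell}
F=\frac{1+\mu_s}{1-\mu_s},\qquad 1-\mu_s^2=T_s=\frac{T}{\cosh^2r}.
\end{equation}
This is the Purcell factor of a passive ring with loss $T_s$. Loss in the
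passive section, however large, contributes \emph{nothing} to the thermal
occupation $n$. If the amplifiers have a power attenuation $\alpha$ and an
amplitude gain $G$ per unit length, and a fraction $\ell$ of the light is
lost next to the atoms, then
\begin{equation}\label{nbound}
n\le\frac{\alpha\,(\sinh2r+\sinh2r')}{4GT}+\frac{\ell\sinh^2r'}{T},
\end{equation}
where $T$ includes all of these losses. For any material absorption
$\alpha$, the first term can be made arbitrarily small with shorter and more
strongly pumped amplifiers.

Two standard limits turn these spectra into master equations. For
$\tau\to0$ at fixed $\Gamma$ and $T$, the atoms obey
\begin{equation}\label{master}
\dot\rho=\mathcal L_{\rm A}\rho
+4\gamma C_s\big\{(n+1)\mathcal D[J]+n\mathcal D[J^\dagger]\big\}\rho ,
\end{equation}
where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$ and
$C_s=\Gamma F/(4\gamma)$. Let $C$ be the value of $C_s$ at $r=0$. Then
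\begin{equation}\label{enh}
\frac{C_s}{C}=\Big(\frac{1+\mu_s}{1+\mu}\Big)^2\cosh^2r\ge\frac14e^{2r}.
\end{equation}
For $\tau\to0$ at fixed $g^2=\Gamma/\tau$ and $\kappa=T/\tau$, we have
$C=g^2/(\kappa\gamma)$. The atoms then follow the Jaynes-Cummings master
equation with an unchanged decay rate $\kappa$, occupation $n$, and coupling
\begin{equation}\label{gs}
g_s=g\cosh r .
\end{equation}
At $n=0$, this is the ideal model of Ref.~\cite{qin}, although $\kappa$ may
now be entirely intrinsic.

Equation~(\ref{purcell}) cannot be improved at the given gain. Suppose that
the light reaching the atoms comes from a lossless amplifier of power gain
$\cosh^2r$, each of whose inputs has just lost at least a fraction $T$ to
vacuum. Let the rest of the apparatus be any stable, time-invariant linear
network, including further amplifiers, feedback, and squeezed inputs.
Writing $n=\sinh^2r_n$, we prove
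\begin{equation}\label{bound}
F\le\frac{1+\mu_n}{1-\mu_n},\qquad 1-\mu_n^2=\frac{T}{\cosh^2(r+r_n)} .
\end{equation}
Our ring attains this bound at $n=0$. Uniform squeezing of a single
mode~\cite{qin,leroux,le} has negligible gain per pass. It corresponds to
$r=0$ in Eq.~(\ref{bound}), with $T$ the intrinsic loss. Whatever light is
injected, it therefore cannot exceed the internal cooperativity at zero
temperature, and it needs $n\ge\sinh^2r$ to match Eq.~(\ref{enh}).

\emph{Maximizing steady-state entanglement.}---The pumping cycle is that of
Kastoryano \emph{et al.}~\cite{kastoryano}. Define
$|\psi_\pm\rangle=(|gf\rangle\pm|fg\rangle)/\sqrt2$. The microwave field
mixes the three triplet states. The laser couples $|\psi_+\rangle$ to
$|D\rangle=(|ef\rangle-|fe\rangle)/\sqrt2$, which is dark to the ring and
can decay to the singlet $|\psi_-\rangle$. The singlet itself is coupled
only to $|B\rangle=(|ef\rangle+|fe\rangle)/\sqrt2$, whose large collective
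linewidth inhibits the transition.

We set $\Omega=2\sqrt3\,\Delta$ and $\Omega_{\rm MW}=\sqrt2\,\Delta$, for
which no weak-driving approximation is needed. Fix any $\Omega>0$. For large
$C_s$ and small $nC_s$, Eq.~(\ref{master}) has a unique steady state, and
its infidelity $\delta=1-\langle\psi_-|\rho|\psi_-\rangle$ is
\begin{equation}\label{delta}
\delta=\frac{3\gamma^2+4\Omega^2}{4\gamma\gamma_gC_s}
\Big[1+O\big(C_s^{-1}\big)+O(nC_s)\Big].
\end{equation}
The relaxation rate stays bounded away from zero as $C_s\to\infty$. By
Eq.~(\ref{enh}), to leading order,
\begin{equation}\label{final}
\delta\le\frac{3\gamma}{\gamma_g\,e^{2r}C}
\Big(1+\frac{4\Omega^2}{3\gamma^2}\Big).
\end{equation}
The exponent is the one that Ref.~\cite{qin} found without intrinsic loss,
but $C$ is now the internal cooperativity. For $\ell=0$ and any fixed
$\alpha$, a gain $G\propto e^{4r}$ keeps $nC_s$ small, so that
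$\delta\propto G^{-1/2}$ has no floor within Eq.~(\ref{master}).

Uniform squeezing behaves in the opposite way. Wherever
Eq.~(\ref{master}) applies, it implies
\begin{equation}\label{hot}
\delta\ge\frac{n-(\Omega+\gamma)/(4\gamma C_s)}{2n+1}.
\end{equation}
For a uniformly squeezed mode, Eq.~(\ref{bound}) forces $n\to\infty$ as
$C_s/C\to\infty$, and this lower bound tends to $1/2$.

We finally consider a nonzero round-trip time. The counter-rotating
resonances lie half a free spectral range away from the atoms,
independently of $r$. In the single-mode scheme, their detuning instead
falls as $1/\cosh2r$ at fixed pump detuning. To second order in the
coupling, the residual noise produces an excited population
$\Gamma\tau\sinh^2r/(1+\mu^2)$. Comparing it with $1/C_s$, we estimate that
Eq.~(\ref{final}) persists down to $\delta\sim\sqrt{\gamma\tau T}$ when
$\Omega\sim\gamma_g\sim\gamma$. This last value is a perturbative estimate
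rather than a proved bound.

\emph{Possible implementations.}---The scheme needs a high single-pass gain
on both sides of the emitters. Lithium niobate circuits have combined a
squeezer and an amplifier on one chip~\cite{nehra}, and Josephson
traveling-wave amplifiers provide such gain for microwaves~\cite{macklin}.
Lossy elements belong in the passive section, including an isolator that
prevents a resonance of the backward wave. The $\pi$ shift can come from the
different propagation phases of the signal and idler there.

As an illustration, take a very poor ring with $T=1/2$, and $r=1.5$.
Equations~(\ref{match})--(\ref{enh}) give $r'\simeq1.82$,
$C_s/C\simeq7.2$, and $n\le15\,\alpha/G+19\,\ell$. Assuming
$\alpha/G=\ell=10^{-3}$, this means $n<0.04$. Uniform squeezing would
require $n>4.5$ for the same enhancement.

The demanding part is the short section containing the atoms. Its loss
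$\ell$ is not suppressed by pumping, and its signal-idler imbalance should
stay below about $Te^{-r-r'}$ across the gain bandwidth. Ground-state
decoherence, which we have neglected, must also be slow. We do not claim
that an existing device meets all of these conditions.

\emph{Conclusions.}---The intrinsic loss of a resonator limits the
cooperativity only when little gain separates that loss from the atoms.
Two unequal amplifiers and an antiresonant idler reduce its effect by the
optimal factor $\cosh^2r$ without heating. Exponentially enhanced coupling,
cooperativity, and steady-state entanglement are thus possible in an
ordinary vacuum environment. Since the enhanced master equations have their
usual form, other cavity-QED protocols should benefit in the same way.

\begin{thebibliography}{99}
\bibitem{qin} W. Qin, A. Miranowicz, P.-B. Li, X.-Y. L\"u, J. Q. You, and
F. Nori, Phys. Rev. Lett. \textbf{120}, 093601 (2018).
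\bibitem{leroux} C. Leroux, L. C. G. Govia, and A. A. Clerk, Phys. Rev.
Lett. \textbf{120}, 093602 (2018).
\bibitem{burd} S. C. Burd \emph{et al.}, Nat. Phys. \textbf{17}, 898 (2021).
\bibitem{villiers} M. Villiers \emph{et al.}, PRX Quantum \textbf{5}, 020306
(2024).
\bibitem{review} W. Qin, A. F. Kockum, C. S\'anchez Mu\~noz, A. Miranowicz,
and F. Nori, arXiv:2401.04949.
\bibitem{le} T. K. L\^e \emph{et al.}, arXiv:2412.15068.
\bibitem{goto} H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A
\textbf{99}, 053843 (2019).
\bibitem{sorensen} A. S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett.
\textbf{91}, 097905 (2003).
\bibitem{kastoryano} M. J. Kastoryano, F. Reiter, and A. S. S{\o}rensen,
Phys. Rev. Lett. \textbf{106}, 090502 (2011).
\bibitem{reiter} F. Reiter, M. J. Kastoryano, and A. S. S{\o}rensen,
arXiv:1110.1024.
\bibitem{alba} J. Alba, J. T. Hansen, J.-B. S. B\'eguin, and A. S.
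S{\o}rensen, arXiv:2603.05701.
\bibitem{ramette} J. Ramette, J. Sinclair, and V. Vuleti\'c,
arXiv:2401.11407.
\bibitem{yurke} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A
\textbf{33}, 4033 (1986).
\bibitem{bartkowiak} M. Bartkowiak, L.-A. Wu, and A. Miranowicz, J. Phys. B
\textbf{47}, 145501 (2014).
\bibitem{shi} H. Shi and Q. Zhuang, arXiv:2404.09441.
\bibitem{vermeulen} S. M. Vermeulen, U. S. Koca, and L. McCuller,
arXiv:2605.16512.
\bibitem{suzuki} K. Suzuki, R. Iden, K. Harada, and K. Somiya,
arXiv:2608.13009.
\bibitem{karnieli} A. Karnieli, O. Tziperman, C. Roques-Carmes, and S. Fan,
arXiv:2405.20241.
\bibitem{wang} X. Wang and Z.-M. Gao, arXiv:2512.16232.
\bibitem{ralph} T. C. Ralph, Opt. Lett. \textbf{24}, 348 (1999); R. E. S.
Polkinghorne and T. C. Ralph, Phys. Rev. Lett. \textbf{83}, 2095 (1999).
\bibitem{nehra} R. Nehra \emph{et al.}, Science \textbf{377}, 1333 (2022).
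\bibitem{macklin} C. Macklin \emph{et al.}, Science \textbf{350}, 307 (2015).
\bibitem{gough} J. Gough and M. R. James, IEEE Trans. Autom. Control
\textbf{54}, 2530 (2009).
\bibitem{tamascelli} D. Tamascelli, A. Smirne, S. F. Huelga, and M. B.
Plenio, Phys. Rev. Lett. \textbf{120}, 030402 (2018).
\bibitem{zanardi} P. Zanardi and L. Campos Venuti, Phys. Rev. Lett.
\textbf{113}, 240406 (2014).
\end{thebibliography}

\clearpage\widetext
\begin{center}{\Large\bf Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{quote}
We first solve the ring with an arbitrary distribution of loss and obtain
the two master equations. We then prove the upper bound on the Purcell
factor and derive the steady-state infidelity. The last section treats a
finite round-trip time and an imbalance between the signal and idler.
\end{quote}

\section{Elimination of amplification-induced noise}

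Let $0<z<L$ be the position along the ring, with the atoms at $z=0\equiv L$.
Without the atoms, $\Psi=(a,b^\dagger)^{\rm T}$ obeys
\begin{equation}
\Big(\partial_z+\frac1v\partial_t\Big)\Psi
=\begin{pmatrix}-\alpha(z)/2&G(z)\\G(z)&-\alpha(z)/2\end{pmatrix}\Psi
+\sqrt{\alpha(z)}\begin{pmatrix}\nu_a\\ \nu_b^\dagger\end{pmatrix}.
\end{equation}
Here, $v=L/\tau$, and $\nu_{a,b}(z,t)$ are independent vacuum white noises.
The function $G(z)$ equals $-G$ over a length $r'/G$, equals $G$ over a
length $r/G$, and vanishes elsewhere. The matrix $Z$ acts at one point
between these two stretches. Lumped losses are included as narrow peaks of
$\alpha(z)$, and $\mu^2=\exp(-\int_0^L\alpha\,dz)$.

Attenuation commutes with $S$ and $Z$, and $ZS(q)=S(-q)Z$. With $R=r+r'$, a
round trip is therefore $\mu W$, where
\begin{equation}
W=S(r)ZS(-r')=S(R)Z,\qquad W^2=1 .
\end{equation}
Noise entering at $z$ reaches the atoms with the power weight
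\begin{equation}
w(z)=\alpha(z)\exp\Big(-\int_z^L\alpha\,dz'\Big),\qquad \int_0^Lw\,dz=T .
\end{equation}
On its way it is transformed by $S(q)$ or $S(q)Z$, where
$q(z)=\int_z^L|G(z')|dz'$. Thus $q$ falls from $R$ to $0$ along the ring and
equals $r$ throughout the passive section. The factor $Z$ and the
propagation phases can be absorbed into the vacuum noises.

At a detuning $\omega$ from the signal resonance, put
$\zeta=e^{i\omega\tau}$. The sum over round trips is
\begin{equation}\label{resolvent}
(1-\mu\zeta W)^{-1}=\frac{1+\mu\zeta W}{1-\mu^2\zeta^2}.
\end{equation}
It has no pole for $|\zeta|\le1$, which proves stability. Using
$WS(q)=S(R-q)Z$, the signal at the atoms is
\begin{align}
a(\omega)&=\int_0^L\!dz\,\sqrt{w}\,\big(A_-\nu_a+A_+\nu_b^\dagger\big),\\
A_-&=\frac{\cosh q+\mu\zeta\cosh(R-q)}{1-\mu^2\zeta^2},\qquad
A_+=\frac{\sinh q-\mu\zeta\sinh(R-q)}{1-\mu^2\zeta^2}.
\end{align}
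Hence $\langle aa\rangle=0$, and the spectra of $\langle aa^\dagger\rangle$
(emission) and $\langle a^\dagger a\rangle$ (absorption) are
\begin{equation}\label{spectra}
F_\mp(\omega)=\int_0^L w\,|A_\mp|^2\,dz .
\end{equation}

At $\omega=0$, we have $A_+=u(q)/T$ and $A_-=u'(q)/T$, with
$u(q)=\sinh q-\mu\sinh(R-q)$. This function obeys $u''=u$, and
Eq.~(\ref{match}) states that $u(r)=0$. Therefore
$u(q)=u'(r)\sinh(q-r)$. Equation~(\ref{match}) also gives
$\mu^2\cosh^2r'=\cosh^2r-T=\mu_s^2\cosh^2r$, so
$u'(r)=(1+\mu_s)\cosh r$. It follows that $F_-(0)=(n+1)F$ and $F_+(0)=nF$,
with
\begin{equation}\label{exactn}
F=\frac{(1+\mu_s)^2\cosh^2r}{T}=\frac{1+\mu_s}{1-\mu_s},\qquad
n=\frac1T\int_0^Lw(z)\sinh^2[q(z)-r]\,dz .
\end{equation}
This proves Eq.~(\ref{purcell}), and Eq.~(\ref{enh}) follows because
$\mu_s\ge\mu$. The passive section does not contribute to $n$. Inside the
amplifiers, $w\le\alpha$ and $dz=|dq|/G$, while
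$\int_0^x\sinh^2q\,dq\le\frac14\sinh2x$. Next to the atoms, $|q-r|\le r'$.
Together these give Eq.~(\ref{nbound}).

We now derive the master equations. The atoms couple linearly to the
stationary Gaussian field $a(t)$, whose two correlation functions are
$\sum_mc_m^\mp\delta(t-m\tau)$. Here $c_m^\mp$ are the Fourier coefficients
of Eq.~(\ref{spectra}). From
$|1-\mu^2\zeta^2|^{-2}=(1-\mu^4)^{-1}\sum_k\mu^{2|k|}\zeta^{2k}$, we get
\begin{equation}\label{comb}
c_m^-=\frac{\mu^{|m|}}{T}\int_0^L\!dz\,w\times
\begin{cases}
\big[\cosh^2q+\mu^2\cosh^2(R-q)\big]/(1+\mu^2),&m\text{ even},\\
\cosh q\,\cosh(R-q),&m\text{ odd}.
\end{cases}
\end{equation}
The real coefficients $c_m^+$ follow by replacing $\cosh$ with $\sinh$ and
multiplying by $(-1)^m$.

Start from a state in which the atoms and field are uncorrelated, and expand
the atomic state in $H_{\rm AC}$. By Wick's theorem, the term with $k$ pairs
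is an integral over $k$ times in $[0,t]$ and $k$ nonnegative delays. The
delays are weighted by the measures
$\Gamma\sum_{m\ge0}c_m^\mp\delta(s-m\tau)\,ds$, with $m=0$ counted by half.
In both limits below, these measures have uniformly bounded total variation.
The $k$th term is thus at most $(Kt)^k/k!$, with $K$ independent of $\tau$.
After integration over the $k$ times, the integrand is bounded and
continuous in the delays. Weak convergence of the measures therefore implies
convergence of the atomic state at every $t$.

(i) At fixed $\Gamma$ and $T$, the measures concentrate at zero delay, with
the real weights $\Gamma F_\mp(0)/2$. This gives Eq.~(\ref{master}) with no
Lamb shift. It is the usual zero-delay limit of a feedback
network~\cite{gough}.

(ii) At fixed $g^2=\Gamma/\tau$ and $\kappa=T/\tau$, and a fixed profile
$w/T$, we have $\mu\to1$, $r'\to r$, and $\mu^{m}\to e^{-\kappa s/2}$. The
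even and odd terms of Eq.~(\ref{comb}) are averaged. Since
\begin{equation}
\cosh q+\cosh(2r-q)=2\cosh r\cosh(q-r),\qquad
\sinh q-\sinh(2r-q)=2\cosh r\sinh(q-r),
\end{equation}
the measures converge to $(n+1)g_s^2e^{-\kappa s/2}ds$ and
$n\,g_s^2e^{-\kappa s/2}ds$, with $g_s=g\cosh r$. These are the correlations
of one mode with coupling $g_s$, decay rate $\kappa$, and occupation $n$.
Such a mode generates the same series, and hence the same atomic
dynamics~\cite{tamascelli}. This proves Eq.~(\ref{gs}).

\section{Upper bound on the cooperativity at a given gain}

Consider the general network described above Eq.~(\ref{bound}), at the
atomic frequency. Collect the inputs of the last amplifier in a column
$\xi$ of annihilation and creation operators. For a phase-sensitive network,
the image band counts as another idler. Let $Z$ be diagonal, with $+1$ for
the annihilation operators and $-1$ for the creation operators. The lossless
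amplifier acts as a matrix $U$ with $UZU^\dagger=Z$. Its first row
$p=(p_+,p_-)$ gives the signal at the atoms, so $\|p_+\|=\cosh r$ and
$\|p_-\|=\sinh r$.

Let the row $y=(y_+,y_-)$ be the closed-loop response of $a$ to
displacements of $\xi$. Each $\xi_j$ receives a vacuum noise with amplitude
at least $\sqrt T$, independent of all other inputs. Those other inputs add
nonnegative amounts to both spectra. Hence
\begin{equation}\label{ybound}
(n+1)F\ge T\|y_+\|^2,\qquad nF\ge T\|y_-\|^2 .
\end{equation}
Now displace $\xi$ by $Zp^\dagger$. Because $UZp^\dagger$ is the first
column of $Z$, this displaces the outgoing signal by one unit and leaves
every other output unchanged. Thus $yZp^\dagger=1+\chi$, where $\chi$ is the
field that returns to the atoms per unit field emitted there.

By linear response, the spectrum of $[a(t),a^\dagger(0)]$ is
$1+\chi+\chi^*$. The same spectrum equals $(n+1)F-nF=F$. The
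Cauchy-Schwarz inequality and Eq.~(\ref{ybound}) then give
\begin{equation}
F+1=2\,{\rm Re}\,(yZp^\dagger)
\le2\sqrt{F/T}\,\big(\sqrt{n+1}\cosh r+\sqrt n\sinh r\big)
=2\sqrt{\frac{F}{1-\mu_n^2}} .
\end{equation}
This quadratic inequality for $\sqrt F$ implies
$\sqrt F\le(1+\mu_n)/\sqrt{1-\mu_n^2}$, which is Eq.~(\ref{bound}).

\section{Perturbative treatment of the steady-state entanglement}

We expand in the inverse collective decay rate, as in the strong-dissipation
projection method~\cite{zanardi}. Define
\begin{equation}
\epsilon=\frac{1}{4\gamma C_s(n+1)},\qquad \Gamma_+=4\gamma C_sn,\qquad
\mathcal K=\mathcal D[J],\qquad
\mathcal A=\mathcal L_{\rm A}+\Gamma_+\mathcal D[J^\dagger].
\end{equation}
The steady states of Eq.~(\ref{master}) solve
$(\mathcal K+\epsilon\mathcal A)\rho=0$.

The kernel of $J$ is spanned by the four ground states and $|D\rangle$. Each
jump $J$ removes an excitation, and $J^\dagger J>0$ on the orthogonal
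complement. Thus $e^{\mathcal Kt}$ converges to a projection $\mathcal P$
onto the operators supported on $\ker J$, and $\mathcal K$ is invertible on
the range of $\mathcal Q=1-\mathcal P$. Direct evaluation gives
\begin{equation}\label{Pfacts}
\mathcal P\big(|\phi_\perp\rangle\langle\phi|\big)=0,\qquad
\mathcal P\big(|B\rangle\langle B|\big)=|ff\rangle\langle ff|,\qquad
\mathcal P\big(J^\dagger\rho_0J\big)=\rho_0 ,
\end{equation}
where $\phi\in\ker J$, $\phi_\perp\perp\ker J$, and
$\rho_0=|\psi_-\rangle\langle\psi_-|$. Eliminating $\mathcal Q\rho$ for
small $\epsilon$ leaves an exact equation for $\sigma=\mathcal P\rho$,
\begin{equation}\label{reduced}
\big[\mathcal{PAP}-\epsilon\,\mathcal{PAQ}
(\mathcal K+\epsilon\mathcal{QAQ})^{-1}\mathcal{QAP}\big]\sigma=0 .
\end{equation}
The operator in brackets is analytic in $(\epsilon,\Gamma_+)$ and has
traceless range. We denote its value at $\epsilon=\Gamma_+=0$ by
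$\mathcal A_0$.

To analyze $\mathcal A_0$, introduce
\begin{equation}
|1\rangle=|D\rangle,\quad|2\rangle=|\psi_+\rangle,\quad
|3\rangle=\frac{|ff\rangle+|gg\rangle}{\sqrt2},\quad
|4\rangle=\frac{|ff\rangle-|gg\rangle}{\sqrt2},
\end{equation}
together with $\Pi=\sum_{j=1}^4|j\rangle\langle j|$ and
$P_1=|1\rangle\langle1|$. Restricted to $\ker J$, the Hamiltonian is
$\Delta+h+h^\dagger$. For our drive strengths,
\begin{equation}
h=\frac\Omega2|2\rangle\langle1|+\Omega_{\rm MW}|3\rangle\langle2|
+\Delta|4\rangle\langle3|,\qquad [h,h^\dagger]=\Delta^2(\Pi-4P_1).
\end{equation}
By Eq.~(\ref{Pfacts}), the adjoint generator is
\begin{equation}
\mathcal A_0^\dagger O=i[h+h^\dagger,O]-\frac\gamma2\{P_1,O\}
+P_1\Big[\gamma_f\langle ff|O|ff\rangle
+\frac{\gamma_g}{2}\sum_\pm\langle\psi_\pm|O|\psi_\pm\rangle\Big].
\end{equation}
With $Y=i(h-h^\dagger)$ and $Y_1=i(|2\rangle\langle1|-|1\rangle\langle2|)$,
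it gives
\begin{equation}
\mathcal A_0^\dagger\Pi=-\frac{\gamma_g}{2}P_1,\qquad
\mathcal A_0^\dagger P_1=\frac\Omega2Y_1-\gamma P_1,\qquad
\mathcal A_0^\dagger Y=2\Delta^2(\Pi-4P_1)-\frac{\gamma\Omega}{4}Y_1 .
\end{equation}
Using $\Omega^2=12\Delta^2$, we combine these three identities into
\begin{equation}\label{lyap}
\mathcal A_0^\dagger\Theta=-\Pi,\qquad
\Theta=\frac{2\gamma}{\gamma_g}\Big(\frac{3\gamma}{\Omega^2}+\frac4\gamma\Big)\Pi
-\frac{3\gamma}{\Omega^2}P_1-\frac{Y}{2\Delta^2}.
\end{equation}

Under $\mathcal A_0$, the population outside the singlet,
${\rm Tr}(\Pi\sigma)$, never increases. By Eq.~(\ref{lyap}), its time
integral is at most $2\|\Theta\|$, so every state converges to $\rho_0$.
Zero is therefore a simple eigenvalue of $\mathcal A_0$, and all other
eigenvalues have negative real parts. For small $(\epsilon,\Gamma_+)$,
Eq.~(\ref{reduced}) then has a unique normalized solution, which is analytic
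in both parameters. As they tend to zero, each nonzero eigenvalue of the
full generator approaches a nonzero eigenvalue of $\mathcal A_0$ or has a
real part tending to $-\infty$. The relaxation gap thus stays open.

At $\epsilon=0$, the solution is $\rho_0$ for all small $\Gamma_+$, by
$JJ^\dagger|\psi_-\rangle=|\psi_-\rangle$ and the last identity in
Eq.~(\ref{Pfacts}). Analyticity gives
\begin{equation}\label{expansion}
\delta=\epsilon\,\big[\delta_1+O(\epsilon)+O(\Gamma_+)\big].
\end{equation}
To find $\delta_1$, set $\Gamma_+=0$ and write
$\rho=\rho_0+\epsilon(\sigma_1+\eta_1)+O(\epsilon^2)$, with $\sigma_1$ and
$\eta_1$ in the ranges of $\mathcal P$ and $\mathcal Q$. We have
$H_{\rm A}|\psi_-\rangle=\Delta|\psi_-\rangle+(\Omega/2)|B\rangle$ and
$\mathcal K(|B\rangle\langle\psi_-|)=-|B\rangle\langle\psi_-|$. The
first-order equation $\mathcal K\eta_1=-\mathcal L_{\rm A}\rho_0$ is
therefore solved by
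\begin{equation}
\eta_1=-\frac{i\Omega}{2}\big(|B\rangle\langle\psi_-|-|\psi_-\rangle\langle B|\big).
\end{equation}
The component of $H_{\rm A}|B\rangle$ in $\ker J$ is
$(\Omega/2)|\psi_-\rangle$. With Eq.~(\ref{Pfacts}), the projected
second-order equation reads
\begin{equation}
\mathcal A_0\sigma_1=-\mathcal P\mathcal L_{\rm A}\eta_1
=-\frac{\Omega^2}{2}\big(|ff\rangle\langle ff|-\rho_0\big).
\end{equation}
Since $\sigma_1$ is traceless and $\eta_1$ is off-diagonal,
$\delta_1={\rm Tr}(\Pi\sigma_1)$. We take the trace of the last equation
against $\Theta$, using Eq.~(\ref{lyap}), $\Theta|\psi_-\rangle=0$, and
$\langle ff|Y|ff\rangle=0$. This yields
\begin{equation}
\delta_1=\frac{\Omega^2}{2}\langle ff|\Theta|ff\rangle
=\frac{3\gamma^2+4\Omega^2}{\gamma_g},
\end{equation}
and Eq.~(\ref{expansion}) becomes Eq.~(\ref{delta}).

For Eq.~(\ref{hot}), consider the balance of the singlet population at
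arbitrary $n$. Absorption removes it at the rate $\Gamma_+(1-\delta)$.
Collective emission refills it only from the normalized state
$J^\dagger|\psi_-\rangle$, whose population is at most $\delta$. The laser
and spontaneous emission supply at most $\Omega+\gamma$. Hence
$\Gamma_+(1-\delta)\le\delta/\epsilon+\Omega+\gamma$, which rearranges to
Eq.~(\ref{hot}).

\section{Effects of the counter-rotating terms and of imbalance}

Suppose that all loss lies in the passive section. Equations~(\ref{match})
and~(\ref{spectra}) give
\begin{equation}
F_+(\omega)=T\sinh^2r\,\frac{|1-\zeta|^2}{|1-\mu^2\zeta^2|^2}.
\end{equation}
This vanishes at $\omega=0$ and peaks at odd multiples of $\pi/\tau$, for
every $r$. To second order in $H_{\rm AC}$, and neglecting atomic decay
during the memory time of the ring, an atom in $|f\rangle$ acquires the
excited population
\begin{equation}
p_e=\Gamma\int\frac{d\omega}{2\pi}\frac{F_+(\omega)}{\omega^2}
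=\Gamma T\sinh^2r\;\tau\sum_{k\ge0}\mu^{4k}
=\frac{\Gamma\tau\sinh^2r}{1+\mu^2}.
\end{equation}
The integral follows from Parseval's identity, because
$(\zeta-1)/[i\omega(1-\mu^2\zeta^2)]$ is the Fourier transform of the
function equal to $\mu^{2k}$ on $[2k\tau,(2k+1)\tau]$ and zero elsewhere.
This population scatters at the rate $\gamma p_e$, so we expect an added
infidelity of order $p_e$ for $\Omega\sim\gamma_g\sim\gamma$. At large $r$,
$1/C_s\simeq\gamma T/(\Gamma\sinh^2r)$. Balancing the two terms gives the
estimate $\delta\sim\sqrt{\gamma\tau T}$ of the main text.

Finally, let a diagonal matrix $E$ describe unequal phases or attenuations
of the signal and idler next to the atoms. The round trip becomes $\mu WE$.
Equation~(\ref{resolvent}) and $\|W\|=e^R$ give
$\|(1-\mu\zeta W)^{-1}\mu\zeta W\|\le(e^R+1)/T$ for $|\zeta|\le1$. By the
Neumann series, $1-\mu\zeta WE$ remains invertible, and the ring remains
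stable, whenever $\|E-1\|<T/(e^R+1)$. The spectra approach
Eq.~(\ref{spectra}) continuously as $E\to1$.

\end{document}
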